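\documentclass[aps,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\vspace{.3cm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the instability of charged wormholes and their stabilization
by a massive ghost scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez, Guzm\'an and Sarbach divided the static, charged wormholes
supported by a massless ghost scalar field into subcritical, critical and
supercritical ones, and proved that the first two classes are unstable. For
the third class the evidence has remained numerical. Here we prove that every
supercritical wormhole has exactly two unstable spherical modes, counted with
multiplicity. We then derive the leading behavior of the growth rate near
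extremality in all three classes. For reflection-symmetric wormholes with
dimensionless charge $\nu\to1$ it is $\frac{\pi}{2}(1-\nu)^2$ in units of the
throat radius. Finally, we give the ghost field a quartic symmetry-breaking
potential. We construct asymptotically flat, charged wormholes in this theory
and prove that they are linearly stable under spherically symmetric
perturbations, including those which change the radius of the throat.
\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole in general relativity requires matter which violates
the null energy condition \cite{MT,FSW}. The simplest candidate is a ghost
scalar field, and it leads to the solutions of Ellis and Bronnikov
\cite{Ellis,Bronnikov}. These are destroyed by a spherical mode which changes
the radius of the throat \cite{SH,GGS1,BFZ}. The same instability has been
found in several models with a scalar potential \cite{BKZ,CPS}.

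Gonz\'alez, Guzm\'an and Sarbach \cite{GGS} asked whether an electromagnetic
charge removes this mode. They proved that their subcritical and critical
wormholes have exactly one unstable mode. In the supercritical case the
pulsation operator is not self-adjoint, and they found an instability
numerically. They left open whether its growth rate vanishes before the
maximal charge is reached, tends to zero at that charge, or stays bounded away
from zero. Bl\'azquez-Salcedo {\it et al.} \cite{BS1} later computed the
spectrum to high accuracy. They found two supercritical modes which merge into
a complex pair, and rates which fall quickly near extremality, with a fitted
exponent $3.1$ in the critical case. Rotating wormholes in five dimensions
behave similarly \cite{BS3}. These spectral results are numerical.

Radial stability has been reported in some other models. One uses exotic dust
with a special equation of state \cite{BLNS}, and another a scalar whose
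kinetic term changes sign \cite{BI}. For a pure ghost it has been reported for
Kodama's kink wormhole \cite{Kodama} and for asymptotically anti-de Sitter
sine-Gordon wormholes \cite{DFSM}. The analysis in \cite{DFSM} keeps the areal
radius fixed. We know of no stability proof for a pure ghost which lets the
throat move.

The aim of this article is to settle the supercritical case and to show that
charge does stabilize a wormhole once the ghost has a suitable mass.
Section~\ref{Sec:Static} recalls the massless solutions and constructs charged
kink wormholes for a quartic potential. Their throats are close to
$AdS_2\times S^2$, as are those of the quantum-supported wormholes in
\cite{MQ,MMP}. In section~\ref{Sec:Master} we derive the master equation and,
in the massless case, an equivalent system which is regular at the throat.

Section~\ref{Sec:Stability} contains the three results. First, the argument
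principle shows that every supercritical wormhole has exactly two unstable
modes. Second, we obtain the near-extremal growth rates with their
coefficients. The second of the three alternatives in \cite{GGS} is the true
one, and the critical exponent is exactly $3$. Third, we prove that the kink
wormholes are linearly stable in spherical symmetry. For this we use an
indefinite inner product of the kind introduced for singular Schr\"odinger
operators by Grinevich and Novikov \cite{GN}. We conclude in
section~\ref{Sec:Conclusions}. The estimates needed in the massless case are
proved in an appendix.

\section{Static, spherically symmetric charged wormholes}
\label{Sec:Static}

We consider the Lagrangian $R-F^2+2(\nabla\phi)^2+2W(\phi)$, in which the whole
scalar part has the reversed sign, and metrics
$ds^2=-e^{2d}dt^2+e^{2a}dx^2+r^2d\Omega^2$. Maxwell's equations leave a constant
charge $q\geq0$. With $\nabla$ the connection of the $(t,x)$ metric and tf the
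trace-free part, the other equations are
\begin{equation}
(\nabla_a\nabla_br)^{\rm tf}=r(\nabla_a\phi\nabla_b\phi)^{\rm tf},\qquad
\nabla^a(r\nabla_ar)=U:=1-\frac{q^2}{r^2}+r^2W,\qquad
2\nabla^a(r^2\nabla_a\phi)=r^2W_\phi ,
\label{Eq:Field}
\end{equation}
together with the angular Einstein equation, which follows from these where
$\nabla r\neq0$. For static fields with $e^{2d}=e^{-2a}=A$ one has
\begin{equation}
r_{xx}=r\phi_x^2,\qquad (r^2A_x)_x=\frac{2q^2}{r^2}+2r^2W,\qquad
2(Ar^2\phi_x)_x=r^2W_\phi,\qquad A(r_x^2+r^2\phi_x^2)+A_xrr_x=U.
\label{Eq:Static}
\end{equation}
The last equation is preserved by the first three. The throat radius is our
unit of length. A prime denotes the derivative with respect to the tortoise
coordinate $\rho$, where $d\rho=dx/A$ and $\rho=0$ at the throat.

\subsection{The massless case}

For $W=0$ the wormholes of \cite{GGS} are, with $y=\arctan x$,
\begin{equation}
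A=N^{-2},\qquad r=\frac{N}{\cos y},\qquad \phi=ky,\qquad
N_{yy}=\Lambda^2N,\qquad k^2=1+\Lambda^2>0 .
\end{equation}
They are subcritical for $\Lambda>0$, critical for $\Lambda=0$, and
supercritical for $\Lambda=i\mu$ with $0<\mu<1$. After a reflection the throat
lies at some $y_0\in[0,\pi/2)$. Then $N(y_0)=\cos y_0$, $N_y(y_0)=-\sin y_0$ and
\begin{equation}
q^2=N_y^2-\Lambda^2N^2=1-k^2\cos^2y_0 .
\end{equation}
We have $d\rho=r^2dy$, and we use the functions
\begin{equation}
g:=r_x=N\sin y+N_y\cos y=k^2\int_{y_0}^yN\cos\bar y\,d\bar y,\qquad
w:=\frac{g}{\cos y},\qquad h:=\frac{r_y}{r}=\frac wN .
\label{Eq:g}
\end{equation}
The function $g$ increases from $-N_-$ to $N_+$, where $N_\pm:=N(\pm\pi/2)>0$.
Differentiation gives
\begin{equation}
w_y=k^2N+w\tan y,\qquad w_{yy}=\Big(\Lambda^2+\frac{2}{\cos^2y}\Big)w,\qquad
h_y=k^2+2h\tan y-h^2=\frac{r^2-q^2}{N^2}>0 .
\label{Eq:Identities}
\end{equation}
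Hence $|w|$ and $w_y$ increase away from the throat, where $w=0$ and
$w_y=k^2\cos y_0$. A rate $\Gamma$ with respect to $t$ corresponds to the proper
rates $\Gamma\cos y_0$ at the throat and $\Gamma N_\pm$ at the two ends.

\subsection{The quartic case}
\label{Sec:Kink}

Now let
\begin{equation}
W=\frac{(\alpha^2-\phi^2)^2}{2\alpha^2},
\label{Eq:Quartic}
\end{equation}
so that the field has mass $\sqrt2$ in the vacua $\phi=\pm\alpha$. We show that
{\em for every small $\alpha>0$ there is a reflection-symmetric, asymptotically
flat wormhole along which $\phi$ increases from $-\alpha$ to $\alpha$.}

Put $\phi=\alpha\psi$ and $r=1+\alpha^2S$. Equations (\ref{Eq:Static}) become
\begin{equation}
S_{xx}=r\psi_x^2,\qquad (r^2A_x)_x=\frac{2q^2}{r^2}+\alpha^2r^2(1-\psi^2)^2,
\qquad (Ar^2\psi_x)_x=-r^2\psi(1-\psi^2),
\label{Eq:Kink}
\end{equation}
and make sense at $\alpha=0$ too. At $x=0$ we prescribe $S=S_x=A_x=\psi=0$, $A=1$
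and $\psi_x=p\in[3/4,5/4]$. The constraint then fixes
$q^2=1-\alpha^2(p^2-1/2)$. The functions $r,A$ are even and $\psi$ is odd.

Follow the solution for $x>0$ while $\psi<1$ and $\psi_x>0$. There $r$ and $A$
increase and $Ar^2\psi_x\leq p$. Thus $r_{xx}\leq\alpha^2p^2/r^3$ and
$r_x\leq\alpha p$, so nothing blows up at finite $x$. There are three
possibilities:
\begin{enumerate}
\item[(O)] $\psi$ reaches $1$ with $\psi_x>0$;
\item[(U)] $\psi_x$ reaches $0$ with $\psi<1$, and hence with $\psi_{xx}<0$;
\item[(S)] $\psi<1$ and $\psi_x>0$ for all $x>0$.
\end{enumerate}
The case $\psi=1$, $\psi_x=0$ is excluded by uniqueness. Conditions (O) and (U)
are open in $(\alpha,p)$. In case (S) the last equation in (\ref{Eq:Kink}) gives
$\int_0^\infty r^2\psi(1-\psi^2)\,dx\leq p$, so $\psi\to1$.

For $\alpha=0$ we have $r=1$, $A=1+x^2$ and $\rho=y=\arctan x$. The ratio
$P=\psi/\sin y$ obeys
\begin{equation}
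(\sin^2y\,P_y)_y=\frac{\sin^4y}{\cos^2y}\,P(P^2-1),\qquad P(0)=p .
\end{equation}
For $p=1$ this gives the kink $\psi=\sin y$. For $p>1$ the ratio increases and
(O) holds. For $p<1$ it decreases while positive, so $\psi$ stays below $p$ and
(U) holds. By openness and connectedness, for each small $\alpha$ there is a
value $p(\alpha)$ of type (S), and we can choose it so that $p(\alpha)\to1$ as
$\alpha\to0$. These solutions converge to the kink on compact intervals.

It remains to check the ends for $\alpha>0$. Since $r$ grows linearly and
$\int_0^\infty r^2(1-\psi)\,dx<\infty$, the product $r^2A_x$ is bounded and $A$ has
a finite limit. The positive function $z=r(1-\psi)$ grows at most linearly and
satisfies $z''=[r''/r+A\psi(1+\psi)]z$, where $r''\geq0$. Therefore $z$ and $z'$
decay exponentially. By (\ref{Eq:Static}),
$(rAr_x^2)_x=r_x(U+Ar^2\phi_x^2)$, so $Ar_x^2=1-{\rm const}/r+q^2/r^2$ up to
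exponentially small terms. Both ends are thus asymptotic to
Reissner-Nordstr\"om.

\section{Derivation of the master equations}
\label{Sec:Master}

\subsection{The gauge-invariant master equation}

We follow the standard reduction \cite{BHS,BFZ}, with $\rho$ as radial
coordinate, so that $e^{2d}=e^{2a}=A$ in the background. The quantity
\begin{equation}
v:=r\Big(\delta\phi-\frac{\phi'}{r'}\,\delta r\Big)
\label{Eq:v}
\end{equation}
is gauge invariant. For a smooth perturbation $\rho v$ is smooth, and the
residue of $v$ at $\rho=0$ is a nonzero multiple of the change in the throat
radius. Since $\phi'>0$, we may choose the gauge $\delta\phi=0$, and then
(\ref{Eq:Field}) shows that a mode with $v=0$ is pure gauge.

On either side of the throat choose instead $\delta r=0$, and let
$\sigma=r\phi'/r'$. The linearization of (\ref{Eq:Field}) reads
\begin{gather}
(\delta a+\sigma\delta\phi)_t=0,\qquad
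(\delta d+\delta a)'=-2\sigma\delta\phi',\qquad
rr'(\delta d-\delta a)'=A(2U\delta a+r^2W_\phi\delta\phi),\\
-r^2\delta\phi_{tt}+(r^2\delta\phi')'+r^2\phi'(\delta d-\delta a)'
=Ar^2\big(W_\phi\delta a+\tfrac12W_{\phi\phi}\delta\phi\big).
\end{gather}
The first line implies that $rr'(\delta a+\sigma\delta\phi)$ is constant. The
constant vanishes for time-dependent modes and for perturbations of compact
spatial support. Eliminating the metric, we find
\begin{gather}
v_{tt}+Hv=0,\qquad H=-\partial_\rho^2+V,\label{Eq:Master}\\
V=\frac{r''}{r}+A\Big(\frac{2U\sigma^2}{r^2}-2\sigma W_\phi
+\frac12W_{\phi\phi}\Big)
=\frac{r''}{r}-\frac{2}{r^2}\Big(\frac{r^3\phi'^2}{r'}\Big)'
+\frac A2W_{\phi\phi}.
\label{Eq:V}
\end{gather}
An {\em unstable mode} is a smooth perturbation proportional to $e^{\Gamma t}$,
with $\re\Gamma>0$, for which $v$ is nonzero and bounded at both ends. In our
models $V$ has a nonnegative limit at each end, so such a $v$ decays
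exponentially.

\subsection{A regular system for the massless case}

For $W=0$, Eq.~(\ref{Eq:Master}) is master equation I of \cite{GGS}. For time
dependence $e^{\Gamma t}$ and $u=v/r$ it becomes
\begin{equation}
u_{yy}=\Big(r^4\Gamma^2+\frac{2k^2h_y}{h^2}\Big)u .
\label{Eq:u}
\end{equation}
Set $X=wu$ and $f=r^3\Gamma^2-\Lambda^2/r$. By (\ref{Eq:Identities}), this is
equivalent to
\begin{equation}
X_y=w^2Y,\qquad Y_y=\frac{rf}{w^2}X=\frac{g_y}{k^2g^2}\,fX .
\label{Eq:XY}
\end{equation}
The variable $Z:=k^2Y+fX/g$ satisfies $Z_y=(fX)_y/g$. Since $r_x=g$, we obtain
\begin{equation}
k^2X_x=g(gZ-fX),\qquad k^2Z_x=k^2f_rX+f(gZ-fX).
\label{Eq:Regular}
\end{equation}
This system is trace-free and has analytic coefficients on the whole real line.
Every solution $X$ on one side of the throat therefore has a unique smooth
continuation to the other side, and $X_y/w$ is smooth.

In the gauge $\delta\phi=0$ the corresponding perturbation is, up to a constant
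factor,
\begin{displaymath}
\frac{\delta r}{r}=\frac XN,\qquad \delta a=\frac XN+\frac{X_y}{w},\qquad
\delta d=\delta a-2\frac{\delta r}{r},
\end{displaymath}
see sections III\,B and III\,C of \cite{GGS}. These fields are smooth and solve
the linearized equations off the throat, hence everywhere. So the unstable modes
are precisely the solutions of (\ref{Eq:Regular}) which decay at both ends.

\section{Linear stability analysis}
\label{Sec:Stability}

We first count the unstable modes in the massless case, then locate them near
extremality, and finally treat the kink wormholes.

\subsection{The massless case: Number of unstable modes}
\label{Sec:Count}

We prove that {\em every supercritical wormhole has exactly two unstable modes,
counted with multiplicity. Their exponents are either real or a complex
conjugate pair.} Multiplicity means the order of a zero of the function $D$
defined below.

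At both ends $V=O(|\rho|^{-3})$, see Eq.~(\ref{Eq:Vexplicit}). Standard
scattering theory \cite{DT} then gives, for $\re\Gamma\geq0$, Jost solutions
$v_\pm=e^{-\Gamma|\rho|}m_\pm$ on $\pm\rho>0$ with $m_\pm\to1$ and $m_\pm'\to0$ at
infinity. At fixed $\rho$, the functions $m_\pm$ and $m_\pm'$ are holomorphic in
$\re\Gamma>0$ and continuous in $\re\Gamma\geq0$. For large $\Gamma$ they obey
$m_\pm=1+O(1/|\Gamma|)$ and $m_\pm'=O(1)$.

Continue $X_\pm=\pm wv_\pm/r$ through the throat, and define
\begin{equation}
D:=X_-Y_+-X_+Y_-=\frac{X_-Z_+-X_+Z_-}{k^2},\qquad J_\pm:=X_\pm(y_0),\qquad
M:=\frac{D}{J_+J_-}=\frac1{k^2}\Big[\frac{Z_+}{X_+}-\frac{Z_-}{X_-}\Big]_{y_0}.
\label{Eq:M}
\end{equation}
The determinant $D$ is independent of $y$, and its zeros in $\re\Gamma>0$ are the
unstable modes. Clearly $M(\bar\Gamma)=\overline{M(\Gamma)}$. We need four
further facts.

(i) For $\Gamma=i\omega\neq0$ the flux
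$\im(\bar v_\pm v_\pm')=\im(\bar X_\pm Z_\pm)/k^2$ is constant and equals
$\mp\omega$. Hence $J_\pm\neq0$ and
\begin{equation}
\im M(i\omega)=-\omega\big(|J_+|^{-2}+|J_-|^{-2}\big).
\label{Eq:Flux}
\end{equation}

(ii) $J_\pm\neq0$ also for $\re\Gamma>0$ and for $\Gamma=0$. Indeed, if $J_+=0$,
then (\ref{Eq:Regular}) gives $X_+=O((y-y_0)^3)$, so that $u=O((y-y_0)^2)$.
Multiply (\ref{Eq:u}) by $\bar u$ and integrate over $(y_0,\pi/2)$. The boundary
terms vanish, and
\begin{displaymath}
\int\Big(|u_y|^2+\frac{2k^2h_y}{h^2}|u|^2\Big)dy=-\Gamma^2\int r^4|u|^2dy,
\end{displaymath}
where the right-hand side is absent if $\Gamma=0$. As $h_y>0$, this forces
$\Gamma^2<0$, a contradiction. The other side is treated in the same way.

(iii) Lemma~\ref{Lem:High} in the appendix shows that, uniformly in
$\re\Gamma\geq0$,
\begin{equation}
J_\pm=\frac{k^2\cos y_0}{\Gamma}\big[1+O(|\Gamma|^{-1})\big],\qquad
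M=\frac{2\Gamma^3}{k^4\cos^2y_0}\big[1+O(|\Gamma|^{-1})\big].
\label{Eq:High}
\end{equation}
Together with (ii), this implies that $J_\pm>0$ for real $\Gamma\geq0$.

(iv) For $\Gamma=0$, substitution in (\ref{Eq:XY}) shows that
\begin{equation}
X_\pm=\frac{k^2N+(y\mp\frac\pi2)(\Lambda^2N\tan y-N_y)}{N_\pm},\qquad
Y_\pm=\Lambda^2\,\frac{1+(y\mp\frac\pi2)\tan y}{N_\pm w}.
\label{Eq:Zero}
\end{equation}
These satisfy $X_\pm\to1$ as $y\to\pm\pi/2$, as required, and give
\begin{equation}
D(0)=-\frac{\pi\Lambda^2}{N_+N_-}.
\end{equation}

Let $\Lambda\neq0$. Then $M$ is holomorphic in $\re\Gamma>0$, continuous on the
closure, and has no zeros on the imaginary axis. Follow $\arg M$ from a large
real $\Gamma$ along a quarter circle, and then down the imaginary axis to $0$. By
conjugation symmetry, the number of zeros in $\re\Gamma>0$ is the total change of
$\arg M$ divided by $\pi$. On the arc, $\arg M$ goes from $0$ to approximately
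$3\pi/2$ by (iii). On the axis it stays in $(\pi,2\pi)$ by (i). It therefore ends
at $2\pi$ if $M(0)>0$ and at $\pi$ if $M(0)<0$. By (iii) and (iv), $M(0)$ has the
sign of $-\Lambda^2$. There are thus two zeros in the supercritical case. In the
subcritical case there is one, in agreement with \cite{GGS}.

\subsection{The massless case: Growth rates near extremality}
\label{Sec:Rates}

Consider any sequence of wormholes with $q\to1$, that is $k\cos y_0\to0$, along
which $\Lambda$ has a finite limit $\Lambda_*$. Define
\begin{equation}
\kappa:=k^2\frac{N_+N_-}{N_++N_-},
\end{equation}
which tends to zero. We prove that {\em the unstable modes
$\Gamma=\beta\pm i\omega$ satisfy}
\begin{equation}
\begin{array}{lll}
\omega=0,&\beta\to\Lambda_*&\hbox{if }\Lambda_*>0,\\[2pt]
\omega=0,&\beta=2\kappa\,[1+o(1)]&\hbox{if }\Lambda=0\hbox{ along the sequence},\\[2pt]
\omega\to\mu_*,\quad&\beta=\frac12[1+T(\mu_*)]\,\kappa\,[1+o(1)]\quad
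&\hbox{if }\Lambda_*=i\mu_*,\ 0<\mu_*\leq1 .
\end{array}
\label{Eq:Rates}
\end{equation}
Here $T(1)=1$. For $\mu<1$, $T(\mu)=|X_-(\pi/2)|^{-2}$, where $X_-$ is the Jost
solution with $\Gamma=i\mu$ on the limiting background $y_0=\pi/2$,
$N=\sin[\mu(\pi/2-y)]/\mu$. This number is finite and positive by
Lemma~\ref{Lem:Inner}.

Fix $0<\ell\leq1$. On each side, the point $y_\ell$ where $r=1+\ell$ separates an
inner zone from an outer one. Below, $o(1)$ refers to the sequence at fixed
$\ell$, and the constants in $O(\cdot)$ do not depend on $\ell$. Let
$\zeta=\Gamma^2-\Lambda^2$, and let $\Gamma$ range over the set $\re\Gamma\geq0$,
$|\Gamma-\Lambda_*|\leq\Delta$, with $\Delta$ small. On each side
\begin{displaymath}
Z(y_0)=\Big[k^2Y+\frac{fX}{g}\Big]_{y_\ell}
-\int_{y_0}^{y_\ell}\frac{f_rr_yX+fX_y}{g}\,dy ,
\end{displaymath}
and $f=\zeta+O(\ell)$ in the inner zone. Lemma~\ref{Lem:Inner} therefore yields
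\begin{displaymath}
N_+\frac{Z_\pm(y_0)}{J_\pm}=\pm\frac{N_+}{N_\pm}\,\zeta+O(|\zeta|^2+\ell)+o(1).
\end{displaymath}
Since $\ell$ is arbitrary and $M$ does not depend on it, we have, uniformly in
$\Gamma$,
\begin{equation}
\kappa M=\zeta+O(|\zeta|^2)+o(1).
\label{Eq:Local}
\end{equation}

This locates the modes. If $\Lambda_*>0$, Rouch\'e's theorem places the unique
mode within $\Delta$ of $\Lambda_*$, which proves the first line of
(\ref{Eq:Rates}).

If $\Lambda_*=i\mu_*$, consider the half circle
$\Gamma=i\mu_*+\Delta e^{i\vartheta}$, $|\vartheta|\leq\pi/2$. On it $\arg M$ runs
from approximately $0$ to approximately $\pi$. On the diameter $\im M<0$ by
(\ref{Eq:Flux}), so the winding number is one. The half disc thus contains one
mode, and its conjugate is the other one. Hence $\Gamma\to i\mu_*$.

If $\Lambda=0$, there is exactly one unstable mode \cite{GGS}, and
(\ref{Eq:Local}) gives $M(\Delta)>0$ eventually. For a fixed critical wormhole
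and $\Gamma\downarrow0$, integration of (\ref{Eq:XY}) from the ends gives
$Y_\pm=\mp\Gamma^2\int(N/|g|)v_\pm\,d|\rho|=\mp\Gamma+o(\Gamma)$ at any point of
the corresponding side. Since $Z_x=O(\Gamma^2)$ and $J_\pm\to1$, it follows that
$M=-2\Gamma+o(\Gamma)<0$. So the mode lies in $(0,\Delta)$, and $\Gamma\to0$ along
the sequence.

To find the small growth rates we use an exact identity. Normalize the mode by
$X(y_0)=1$. If $\Gamma^2$ is not real, the function
$k^2\im(\bar XY)+\im(\Gamma^2)/g$ is continuous at the throat, by the definition
of $Z$. Integrating its derivative, obtained from (\ref{Eq:XY}), gives
\begin{equation}
\frac{k^2}{\kappa}=\frac1{N_+}+\frac1{N_-}
=\int_{-N_-}^{N_+}\frac{r^3|X|^2-1}{g^2}\,dg .
\label{Eq:Sum}
\end{equation}
After an integration by parts, each inner zone contributes at most
$\int|(r^3|X|^2)_y/g|\,|dy|$ in modulus. This is $[O(\ell)+o(1)]/N_+$ by
Lemma~\ref{Lem:Inner}, because $\zeta\to0$. By the same lemma, the term $-1$
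contributes $o(1/N_+)$ in the outer zones. The remaining term there is
$k^2\int|v_\pm/J_\pm|^2\,d|\rho|$. As $\beta\to0$, estimate (\ref{Eq:m}) and
dominated convergence show that it equals $k^2|J_\pm|^{-2}[1+o(1)]/(2\beta)$.
Finally, $|J_+|^{-2}+|J_-|^{-2}=1+T(\mu_*)+O(\ell)+o(1)$. Letting $\ell\to0$ proves
the third line of (\ref{Eq:Rates}).

For $\Lambda=0$ we use the function $Y+\Gamma^2/g$ instead, and obtain
(\ref{Eq:Sum}) with $X$ in place of $|X|^2$. The main outer terms are now
$\int(N/|g|)(v_\pm/J_\pm)\,d|\rho|$. Here $N/|g|$ is the Jost solution for
$\Gamma=0$, so it also obeys (\ref{Eq:m}). Each of the two terms is therefore
$[1+O(\ell)+o(1)]/\Gamma$, which proves the second line.

We can now answer the question in \cite{GGS}. For reflection-symmetric wormholes
$y_0=0$, $N=\cos\mu y$, and $q=\mu$ is the dimensionless charge $\nu$ of that
paper. Also, $t$ is proper time at the throat. Hence $\beta>0$ for all $\nu<1$,
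and
\begin{equation}
\omega\to1,\qquad \beta=\frac\pi2(1-\nu)^2\,[1+o(1)]\qquad\hbox{as }\nu\to1 .
\end{equation}
If instead $\Lambda$ is fixed and $\epsilon=1-q\to0$, then
$N_+\sim(2\epsilon)^{3/2}/(3k)$ by (\ref{Eq:Npm}), and $\kappa\sim k^2N_+$. The
growth rate seen from the end $y=\pi/2$ is then
\begin{equation}
N_+\beta\sim\frac{\Lambda}{3k}(2\epsilon)^{3/2}\quad(\Lambda>0),\qquad
N_+\beta\sim\frac{16}{9}\,\epsilon^3\quad(\Lambda=0),\qquad
N_+\beta\sim\frac49[1+T(\mu)]\,\epsilon^3\quad(\Lambda=i\mu).
\end{equation}
In the critical case the mass equals $q$, so $\epsilon$ is the variable used for
the fit in \cite{BS1}.

\subsection{The quartic case: Stability}
\label{Sec:Stable}

We prove that {\em for all sufficiently small $\alpha>0$ the wormholes of
section~\ref{Sec:Kink} have no unstable mode. Moreover, for every smooth
spherical perturbation whose spatial support is compact on bounded time
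intervals, the change in the throat radius is bounded for all time, and so is
$v$ on compact sets away from the throat.}

In the second form of (\ref{Eq:V}) we have
$r^3\phi'^2/r'=r^3\psi'^2/S'=1/\rho+O(\rho)$, and this function is odd. Thus
$V-2/\rho^2$ is even and analytic in $(\rho,\alpha,p)$, including at $\alpha=0$. In
the first form, $U>0$ because $q<1\leq r$, and $\sigma W_\phi\leq0$. Therefore
\begin{equation}
V\geq\frac{r''}{r}+A(3\psi^2-1)\geq A(3\psi^2-1).
\label{Eq:Lower}
\end{equation}

Let ${\cal D}$ consist of the functions $v$ which decay exponentially together
with their derivatives, and for which $\rho v$ is smooth with $(\rho v)'(0)=0$.
The last condition holds for all the perturbations above, since it is the term of
order $\rho^{-2}$ in (\ref{Eq:Master}). The operator $H$ maps ${\cal D}$ into
itself. Define
\begin{equation}
K(v_1,v_2):={\rm f.p.}\!\int\bar v_1v_2\,d\rho,\qquad K[v]:=K(v,v),\qquad
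E[v]:=K(v,Hv).
\end{equation}
The finite part is taken by integrating over $|\rho|>\varepsilon$ and dropping the
term proportional to $1/\varepsilon$. Near the throat
$\bar v_1v_2'-\bar v_1'v_2=c/\rho+\tilde c+O(\rho)$ with constants $c,\tilde c$,
so the boundary terms at $\pm\varepsilon$ have zero finite part. Hence $H$ is
symmetric with respect to $K$.

Both forms are positive on functions $u\in{\cal D}$ with zero residue. For $K$
this is clear. For $E$, note that $z=r\psi$ satisfies
$z''/z=r''/r+A(\psi^2-1)$. Integration by parts and (\ref{Eq:Lower}) give
\begin{equation}
E[u]\geq\int\Big(z^2\big|(u/z)'\big|^2+2A\psi^2|u|^2\Big)d\rho .
\label{Eq:Positive}
\end{equation}
It remains to control the residue, that is, the motion of the throat. For this we
construct a bound state with positive eigenvalue and negative $K$.

Let $\theta=1/\rho+O(\rho)$ be the odd solution of $H\theta=\lambda\theta$. It
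exists by the Frobenius method, since the exponents are $-1$ and $2$ and parity
excludes a logarithm. On compact intervals, $\rho\theta$ and its derivatives
depend continuously on $(\lambda,\alpha,p)$. At $\alpha=0$, $p=1$ we have $\rho=y$
and $S'=I/\cos^2y$, where $I(y)=\int_0^y\cos^4\bar y\,d\bar y$. Thus
\begin{equation}
V=\frac{2}{\cos^2y}-3-2\Big(\frac{I'}{I}\Big)' .
\end{equation}
This is the double commutation \cite{GT} of the potential $2/\cos^2y-3$ at its
ground state $\cos^2y$, which has eigenvalue $1$. Let $\xi$ solve
$-\xi''+(2/\cos^2y-3)\xi=\lambda\xi$ with $\xi(0)=0$ and $\xi'(0)=1$. Direct
differentiation confirms that
\begin{equation}
\theta=(\lambda-1)\xi+\frac{\cos^3y}{I}\,(\xi'\cos y+2\xi\sin y).
\label{Eq:theta}
\end{equation}
For $\lambda=1$ this is $\theta_1=\cos^2y/I$. Since $\theta_1^2=I'/I^2$,
\begin{equation}
{\rm f.p.}\!\int_{-\pi/2}^{\pi/2}\theta_1^2\,dy=-\frac{2}{I(\pi/2)}
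=-\frac{32}{3\pi}.
\label{Eq:Negative}
\end{equation}
As $y\to\pi/2$ we have $\xi\sim c(\lambda)/\cos y$, with $c$ continuous and
$c(1)=1/3$. The second term in (\ref{Eq:theta}) and its derivative tend to zero.
So for $\lambda=1\pm\Delta$, with $0<\Delta<1$ small, both $\theta$ and $\theta'$
tend to $\pm\infty$.

Choose $L$ so large that at $x=L$ these signs are attained and
$A(3\psi^2-1)>3$. Both properties persist for small $\alpha>0$ and
$p=p(\alpha)$. Since $A$ and $\psi$ increase, (\ref{Eq:Lower}) then gives
$V-\lambda\geq1$ for all $x\geq L$ and $|\lambda-1|\leq\Delta$. In this region
$(\theta\theta')'=\theta'^2+(V-\lambda)\theta^2>0$, so the condition
$\theta\theta'>0$ persists once it holds. The values of $\lambda$ for which it
eventually holds with $\theta>0$ form an open set, and so do those for which it
holds with $\theta<0$. These two sets are disjoint and nonempty. Hence some
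$\lambda_\alpha\in(1-\Delta,1+\Delta)$ belongs to neither. For this value
$\theta\theta'\leq0$ on $x\geq L$, so $\theta$ is bounded there and lies in
${\cal D}$. As $\Delta$ is arbitrary, we can arrange that $\lambda_\alpha\to1$.

For every large fixed $x_1$ and small $\alpha$, the same differential identity
gives $\int_{x>x_1}\theta^2d\rho\leq-\theta\theta'(x_1)$. Let first $\alpha\to0$ and
then $x_1\to\infty$. Since $\theta_1\theta_1'\to0$, Eq.~(\ref{Eq:Negative}) yields
$\limsup_{\alpha\to0}K[\theta]\leq-32/(3\pi)$. So $K[\theta]<0$ and
$\lambda_\alpha>0$ for small $\alpha$.

Now write any $v\in{\cal D}$ as $v=c_0\theta+v_\perp$ with
$K(\theta,v_\perp)=0$. Write further $v_\perp=c_1\theta+u$, where $u$ has zero
residue. Expanding $K[v_\perp-c_1\theta]$ and $E[v_\perp-c_1\theta]$, we find
\begin{equation}
K[v_\perp]=K[u]+|K[\theta]|\,|c_1|^2,\qquad
E[v_\perp]=E[u]+\lambda_\alpha|K[\theta]|\,|c_1|^2 .
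\label{Eq:Split}
\end{equation}
Both forms are thus positive definite on the complement of $\theta$. An unstable
mode would have the eigenvalue $-\Gamma^2\notin[0,\infty)$. By symmetry of $H$ it
would lie in this complement, and then $-\Gamma^2=E[v]/K[v]>0$, a contradiction.

For a time-dependent solution, $c_0$ obeys $\ddot c_0+\lambda_\alpha c_0=0$, and
$K[\partial_tv_\perp]+E[v_\perp]$ is conserved. By (\ref{Eq:Split}), $c_0$, $c_1$
and $E[u]$ are bounded for all time. The change in the throat radius is
$-\alpha p\,(c_0+c_1)$. Away from the throat, (\ref{Eq:Positive}) bounds $u$
locally in $H^1$, and hence pointwise. This completes the proof.

\section{Conclusions}
\label{Sec:Conclusions}

We have shown that no amount of charge stabilizes a wormhole supported by a
massless ghost field. Each supercritical solution has exactly two unstable
spherical modes. Near extremality the growth rates are given by
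(\ref{Eq:Rates}), and the proper rate tends to zero. For the potential
(\ref{Eq:Quartic}) with small $\alpha$, on the other hand, there are nearly
extremal, asymptotically flat wormholes which are linearly stable in spherical
symmetry.

The two results have a common interpretation. The motion of the throat
supplies one negative direction of the form $K$, and in a long charged throat
this motion is an oscillation. For a massless field its frequency lies in the
continuous spectrum. It then radiates ghost waves and is amplified, at the rate
fixed by the balance (\ref{Eq:Sum}). For the quartic potential the frequency lies
below the mass threshold, and the oscillation is a bound state.

We have not obtained an explicit range for $\alpha$, and we make no claim about
nonlinear or nonspherical stability. A nonradial instability has been found
numerically in part of the massless family \cite{BS2}. Whether the kink
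wormholes have one is the natural next question.

\appendix
\section{Some technical properties of the Jost solutions}

Throughout this appendix $W=0$.

\begin{lemma}
\label{Lem:High}
The estimates (\ref{Eq:High}) hold uniformly as $|\Gamma|\to\infty$ in
$\re\Gamma\geq0$.
\end{lemma}

\proof
We apply locally the Darboux transformation used in \cite{GGS1,BFZ}. Take a real
solution $X^0$ for $\Gamma=0$ which has no zeros on an interval
$|\rho|\leq\rho_1$. Put $z=w/(rX^0)$ and $j=z'/z$. Then $V=j^2-j'$, and $z$ has a
simple zero at the throat. There $r_y$, $X^0_y$, $w_{yy}$ and $\rho_{yy}$ vanish,
so $z''(0)=0$ and $z''/z$ is smooth. The functions
$\chi_\pm=v_\pm'+jv_\pm=\pm(X_\pm/X^0)'/z$ are smooth and satisfy
\begin{displaymath}
\chi'-j\chi=\Gamma^2v,\qquad \chi''=(\Gamma^2+z''/z)\chi .
\end{displaymath}
At $\rho=\pm\rho_1$ the Jost estimates give $\chi_\pm=\mp\Gamma e^{-\Gamma\rho_1}$
and $\chi_\pm'=\Gamma^2e^{-\Gamma\rho_1}$, up to factors $1+O(|\Gamma|^{-1})$. The
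Volterra equation for $e^{\Gamma|\rho|}\chi_\pm$, integrated towards the throat,
has a kernel of size $O(|\Gamma|^{-1})$. Hence $\chi_\pm(0)=\mp\Gamma$ and
$\chi_\pm'(0)=\Gamma^2$, up to factors of the same kind. The residue of $v_\pm$
equals both $\pm J_\pm/(k^2\cos y_0)$ and $-\chi_\pm(0)/\Gamma^2$, which gives
$J_\pm$. Finally, $\Gamma^2D=\chi_-\chi_+'-\chi_-'\chi_+$ gives
$D=2\Gamma[1+O(|\Gamma|^{-1})]$.
\qed

Next, consider the sequences of section~\ref{Sec:Rates}. Along them $k$, $N$ and
$N_y$ are bounded, and $k\eta_0\to0$, where $\eta_0=\pi/2-y_0$. We write $\asymp$
for equality up to factors bounded above and below. Let
\begin{equation}
n:=N-\cos y=(r-1)\cos y=k^2\int_{y_0}^y\sin(y-\bar y)N\,d\bar y .
\label{Eq:n}
\end{equation}
On the right side $N=O(\eta_0)$ and $n=O(k^2\eta_0^3)$. Equation (\ref{Eq:g}) then
gives
\begin{equation}
N_+=[1+o(1)]\,k^2\int_{y_0}^{\pi/2}\cos^2y\,dy\asymp k^2\eta_0^3,\qquad
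N_-\asymp k^2 .
\label{Eq:Npm}
\end{equation}
We call a side {\em closing} if its $N_\pm$ tends to zero, and {\em open}
otherwise. The right side is always closing. The left side is open precisely if
$\lim k>0$, and then $y_0\to\pi/2$.

Multiplying $v_\pm$ by a constant does not change $M$. On a closing side we
normalize by $v_\pm=e^{-\Gamma|\rho-\rho(y_\ell)|}m_\pm$. On an open side we use
the same normalization with $\ell=1$.

\begin{lemma}
\label{Lem:Outer}
Let $\Gamma$ be bounded, with $\re\Gamma\geq0$. In the outer zones, with
$s=|\rho-\rho(y_\ell)|/N_\pm$ and constants depending on $\ell$,
\begin{equation}
N\asymp|g|\asymp N_\pm,\qquad |m_\pm-1|\leq\frac{C_\ell}{1+s}.
\label{Eq:m}
\end{equation}
At $y_\ell$, the values $X_\pm$ and $N_\pm Y_\pm$ are bounded. On a closing side
they tend to $1$ and $0$, while $|g|/N_\pm$ and $n/N_\pm$ tend to $1$.
\end{lemma}

\proof
All constants in this proof may depend on $\ell$. In an outer zone
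$N\leq(1+1/\ell)n$. On the right, (\ref{Eq:g}) and (\ref{Eq:n}) give
$n\leq g\leq N_+\leq N+C(\pi/2-y)\leq CN$, because $N\geq\cos y$.

On the left, for $-\pi/4\leq y\leq y_0$, Eq.~(\ref{Eq:g}) gives
$|r_y|\leq2k^2r(y_0-y)$, so $\log r\leq k^2(y_0-y)^2$. Hence $y_0-y$ is bounded
below in the whole left outer zone. It follows that $n\leq Ck^2\leq C|g|$ and
$|g|\leq N_-\leq N+C(y+\pi/2)\leq CN$ there. This proves the first statement in
(\ref{Eq:m}).

Since $r'=g/N^2$, we have $r\asymp1+s$. Moreover,
\begin{equation}
V=\frac{k^2}{r^4}-\frac{2gN_y}{r^3N^3}+\frac{2k^2(r^2-q^2)N^2}{g^2r^6},
\label{Eq:Vexplicit}
\end{equation}
so $\tilde V=N_\pm^2V$ obeys $|\tilde V|\leq C(1+s)^{-3}$. With
$\tilde\Gamma=N_\pm\Gamma$,
\begin{displaymath}
m(s)=1+\int_s^\infty\frac{1-e^{-2\tilde\Gamma(\bar s-s)}}{2\tilde\Gamma}\,
\tilde V(\bar s)\,m(\bar s)\,d\bar s ,
\end{displaymath}
and the fraction is at most $\bar s-s$ in modulus. Iteration gives the bound on
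$m-1$ and a bound on $m_s$. By dominated convergence, $m(0)$ and $m_s(0)$ differ
by $o(1)$ from their values for $\Gamma=0$ when $\tilde\Gamma\to0$. As
$X=(|g|/N)v$ and $Y=(N/g)^2X'$, the values of $X$ and $N_\pm Y$ at $y_\ell$ are
combinations of $m(0)$, $m_s(0)$ and $\tilde\Gamma m(0)$ with bounded
coefficients.

On a closing side it thus suffices to treat $\Gamma=0$. Let $\eta$ be the distance
in $y$ to the end. In the outer zone $\eta\leq C\cos y\leq CN_\pm\to0$. There
(\ref{Eq:Zero}) gives $N_\pm Y=O(\eta^2)$ and $X_y=O(\eta)$, so that
$X=1+O(\eta^2)$. Finally, $N_\pm-|g|=O(\eta^2)$. Also
$|n_y|\leq Ck^2|y-y_0|\to0$ on a closing side, so $N_\pm-n=o(\eta)$.
\qed

\begin{lemma}
\label{Lem:Inner}
Let $\re\Gamma\geq0$ and $|\Gamma-\Lambda_*|\leq\Delta$, with $\Delta$ small. The
following statements hold uniformly in $\Gamma$, with constants independent of
$\ell$.
\begin{enumerate}
\item[(a)] On a closing side, $X_\pm=1+O(|\zeta|+\ell)+o(1)$ in the inner zone. On
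an open side, $X_-$ is bounded there, and $J_-$ converges to a continuous function
$J_*(\Gamma)$ without zeros. It is the value of $X_-$ at $\pi/2$ on the limiting
background, and $J_*(0)=1$ if $\Lambda_*=0$.
\item[(b)] $N_+Y_\pm(y_\ell)=o(1)$ and $N_+/g(y_\ell)=\pm N_+/N_\pm+o(1)$.
\item[(c)] Over each inner zone,
\begin{displaymath}
N_+\int\Big|\frac{r_y}{g}\Big|\,|dy|\leq C\ell+o(1),\qquad
N_+\int\Big|\frac{X_y}{g}\Big|\,|dy|\leq C(|\zeta|+\ell)+o(1).
\end{displaymath}
\end{enumerate}
\end{lemma}

\proof
Part (b) follows from Lemma~\ref{Lem:Outer} and (\ref{Eq:Npm}). For (a), integrate
(\ref{Eq:XY}) twice:
\begin{equation}
X(y)=X(y_\ell)-Y(y_\ell)\int_y^{y_\ell}w^2
+\int_y^{y_\ell}\Big[\frac{1}{w(\bar y)^2}\int_y^{\bar y}w^2\Big]
(rfX)(\bar y)\,d\bar y .
\label{Eq:Volterra}
\end{equation}
The bracket is at most $\pi$ in modulus, since $|w|$ increases outwards. Also
$|\int w^2dy|=|\int g\,dr|\leq\ell N_\pm$ and $f=O(|\zeta|+\ell)$. Gronwall's
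inequality and Lemma~\ref{Lem:Outer} now give (a) on a closing side. With $\ell=1$
they give boundedness on an open side. Since $w_y$ also increases outwards,
$|\int_y^{y_\ell}w^{-2}|\leq1/(|w|w_y)$, and so
\begin{equation}
|X_y|\leq w^2|Y(y_\ell)|+C(|\zeta|+\ell)\frac{|w|}{w_y}.
\label{Eq:Xy}
\end{equation}

On an open side $N\to\sinh[\Lambda_*(\pi/2-y)]/\Lambda_*$. The kernels of both
Volterra equations converge pointwise and are dominated, and $X_y$ is bounded by
(\ref{Eq:Xy}). Hence $J_-\to J_*$ uniformly, and $J_*$ is continuous. For small
$\Delta$ it is enough to show that $J_*(\Lambda_*)\neq0$. If $\Lambda_*=0$, then
$X_-=1$. If $\Lambda_*>0$, then $f\geq0$, so $X_-$ and $Y_-$ are positive and
increasing. If $\Lambda_*=i\mu_*$, put $\eta=\pi/2-y$. On the limiting background
$w\sim-k^2\eta^2/3$, so $X_y=O(\eta)$ by (\ref{Eq:Xy}). If $J_*$ vanished, we would
have $X=O(\eta^2)$, and then $Y=O(1/\eta)$ by (\ref{Eq:XY}). This contradicts the
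constant flux $\im(\bar X_-Y_-)=\mu_*$.

The first integral in (c) equals $|\tan y_\ell-\tan y_0|$, and
$N_+\tan y_0=O(k^2\eta_0^2)\to0$. On an open side $\tan y_\ell$ is bounded. On a
closing side $N_\pm/\cos y_\ell=\ell N_\pm/n(y_\ell)\to\ell$. This proves the first
bound.

By (\ref{Eq:Xy}), the second integral is at most
\begin{displaymath}
\ell\,|Y(y_\ell)|+C(|\zeta|+\ell)\int_{-\pi/2}^{\pi/2}\frac{dy}{w_y\cos y}.
\end{displaymath}
Where $\cos y\geq\frac12\cos y_0$, the integrand is at most $2/(k^2\cos^2y_0)$.
Elsewhere $|g|\geq k^2|\int_{y_0}^y\cos^2\bar y\,d\bar y|\geq k^2\cos^3y_0/8$, and
$w_y\geq|w|/\pi$, so the integrand is at most $8\pi/(k^2\cos^3y_0)$. By
(\ref{Eq:Npm}) the integral is $O(1/N_+)$. Together with (b), this proves the
second bound.
\qed

\end{document}
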